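\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\x}{\mathbf x}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Im}{\mathrm{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal lower bounds for the $L^p$ Widom factors]{Optimal lower bounds for the $L^p$ Widom factors\\ on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 41A17; Secondary 41A44, 41A50, 42C05, 31A15}
\keywords{Widom factors, Equilibrium measure, Extremal polynomials, Szeg\H{o} class, Chebyshev polynomials, Reflectionless measures}

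\begin{abstract}
We prove that for every $0<p<\infty$ and every degree, the $L^p$ Widom factors of the equilibrium measure of a non-polar compact subset of $\bb R$ are at least those of an interval, and we find all cases of equality. This confirms a conjecture of Alpan and Zinchenko and extends it to $p<1$. The same constant gives the optimal asymptotic lower bound for all Szeg\H{o} class measures on $\bb R$, and the case $p=\infty$ proves their conjecture on weighted Chebyshev polynomials. We also obtain optimal bounds in each degree for rational and generalized Jacobi weights, and we disprove the conjectured bound for reflectionless measures.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K\subset\bb R$ is a compact set of logarithmic capacity $C=C(K)>0$, $\mu_K$ is its equilibrium measure, and $\cc P_n$ denotes the monic polynomials of degree $n$. We study how small the elements of $\cc P_n$ can be on $K$. For the uniform norm, Szeg\H{o}'s lower bound $C^n$, which holds for all planar sets, was doubled by Schiefermayr \cite{Sch08},
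\begin{align}\label{Sch}
\|P\|_K=\sup_{x\in K}|P(x)|\ge 2C^n,\quad P\in\cc P_n.
\end{align}

To discuss integral norms, let $d\mu=w\,d\mu_K+d\mu_s$, $\mu_s\perp\mu_K$, be a finite measure with support $K$. Its Widom factors and its Szeg\H{o} integral are
\begin{align*}
W_n^p(\mu)=C^{-n}\inf_{P\in\cc P_n}\|P\|_{L^p(\mu)},\qquad
S(\mu)=S(w)=\exp\left[\int\log w\,d\mu_K\right].
\end{align*}
We write $\|\cdot\|_p$ for the $L^p(\mu_K)$ norm. For a Borel weight $v\ge0$ we put $W_n^p(K,v)=C^{-n}\inf_{P\in\cc P_n}\|vP\|_p$ if $0<p<\infty$, and we define $W_n^\infty(K,v)$ in the same way with $\|vP\|_K$. In particular, $W_n^p(\mu_K)=W_n^p(K,1)$. The Green function
\begin{align*}
g_K(z)=\int\log|z-x|\,d\mu_K(x)-\log C,\quad z\in\bb C,
\end{align*}
is nonnegative and vanishes on $K$ outside a polar set, by Frostman's theorem \cite[Theorem~3.3.4]{Ran95}.

Extending \cite{Alp19}, Alpan and Zinchenko \cite[Theorem~2.1]{AZ20a} proved the universal bound
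\begin{align}\label{Univ}
W_n^p(\mu)\ge S(\mu)^{1/p},\quad n\in\bb N,\ 0<p<\infty,
\end{align}
and showed that it cannot be improved for general measures. For the equilibrium measure and $p>1$ they obtained \cite[Theorem~3.1]{AZ20a}
\begin{align}\label{Old}
W_n^p(\mu_K)\ge 2\binom{2m}{m}^{-\frac1{2m}},\quad m=\Big\lceil\frac{p}{2(p-1)}\Big\rceil,
\end{align}
which is sharp for $p=2$. They conjectured \cite[Problem~1]{AZ20a} that for $1\le p<\infty$ the best lower bound is the value attained on an interval,
\begin{align*}
M_p=\left[\frac1\pi\int_0^\pi|2\cos\te|^p\,d\te\right]^{1/p}
=\left[\frac{2^p}{\sqrt\pi}\,\frac{\Gamma(\frac{p+1}2)}{\Gamma(\frac p2+1)}\right]^{1/p}.
\end{align*}
Note that $M_1=4/\pi$, $M_2=\sqrt2$, and $M_p\to2$ as $p\to\infty$. The conjecture was verified in \cite[Corollary~3.4]{AZ20b} when $K$ is the preimage of an interval under a polynomial whose degree divides $n$. For $n=1$ it can be read off from the moment inequalities of Baernstein, Laugesen and Pritsker \cite{BLP11}. Our first result is the full conjecture, in a wider range of $p$,
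\begin{align}\label{Main}
W_n^p(\mu_K)\ge M_p,\quad n\in\bb N,\ 0<p<\infty,
\end{align}
together with a description of the extremal sets.

For general measures one can improve \eqref{Univ} as $n\to\infty$. The bound $\liminf W_n^2(\mu)^2\ge2S(\mu)$ is proved in \cite{AZ24}. Conjecture~1.1 of that paper asks for $\liminf W_n^\infty(K,v)\ge2S(v)$ for all bounded weights. This is known under additional conditions on the continuity and the zeros of $v$, see \cite{AZ24} and \cite[Theorem~3.1]{CSZ25}. More recently, for supports consisting of a regular set and isolated points, \cite[Theorem~2.5]{AZ26} gave $\liminf W_n^p(\mu)\ge S(\mu)^{1/p}E(\mu)$, where
\begin{align*}
E(\mu)=\exp\Bigg[\sum_{x:\,\mu(\{x\})>0}g_K(x)\Bigg]\in[1,\infty].
\end{align*}
An unweighted $p=\infty$ version with an additional factor $2$ is due to Dukes and Zinchenko \cite[Corollary~4.5]{DZ26}. We prove, with no assumption on $K$ and for every $\mu$ with $S(\mu)>0$, that
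\begin{align}\label{Asym}
\liminf_{n\to\infty}W_n^p(\mu)\ge M_p\,S(\mu)^{1/p}E(\mu),\quad 0<p<\infty.
\end{align}
The analog for $p=\infty$ also holds and contains the conjecture of \cite{AZ24}. If $K$ is an interval together with isolated points, then the limit exists and \eqref{Asym} is an equality.

Finally, we consider weights for which \eqref{Univ} improves in every degree. For square roots of rational functions we find the best constant, which moves from $1$ to $M_p$ as the zeros approach $K$. For products of powers $|x-x_j|^{s_j}$ we obtain the constant $M_p$ under conditions on the exponents that cannot be relaxed. In the opposite direction, it was conjectured in \cite[Problem~2]{AZ20a} that $W_n^2(\mu)^2\ge2S(\mu)$ for all reflectionless measures on finite gap sets. We show that this is false, even with $2$ replaced by any constant larger than $1$.

The paper is organized as follows. Section~2 contains a comparison lemma, on which all our lower bounds rest, and the proof of \eqref{Main}. In Section~3 we prove \eqref{Asym} and a matching upper bound. Sections~4 and~5 treat rational and generalized Jacobi weights, and Section~6 treats reflectionless measures. Section~7 lists some remaining questions.

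\section{The sharp lower bound for the equilibrium measures}

The inequality \eqref{Sch} comes from comparing $K$ with the preimage $P^{-1}([-r,r])$ for $r=\|P\|_K$. In this section we make that comparison, in integrated form, for all $r>0$ at once. Superpositions of Green functions of intervals are familiar from the theory of external fields \cite{BuyRak99}, and the passage from $\log^+$ to powers follows Arestov \cite{Are82}.

Let $h(s)=\log(s+\sqrt{s^2-1})$ for $s\ge1$ and $h(s)=0$ for $0\le s\le1$. On the real line $h(|x|/r)$ is the Green function of $[-r,r]$, so
\begin{align}\label{hpot}
h(|x|/r)=\int\log|x-y|\,d\mu_{[-r,r]}(y)+\log\frac2r,\quad x\in\bb R.
\end{align}
We need two identities, valid for $s\ge0$ and $p>0$:
\begin{align}\label{ids}
\log^+s=\frac1\pi\int_0^\pi h(s|\cos\te|)\,d\te,\qquad
s^p=p^2\int_0^\infty\log^+(s/t)\,t^{p-1}dt.
\end{align}
The second is elementary, and so is the first if $s\le1$. If $s>1$, integrate \eqref{hpot} with $r=1$ against $\mu_{[-s,s]}$ and use that $\int\log|x-y|\,d\mu_{[-s,s]}(x)=\log(s/2)$ for $|y|\le1$. Now set $\Lambda(s)=\frac1\pi\int_0^\pi\log^+(s|\cos\te|)\,d\te$. This function is continuous and vanishes on $[0,1]$. By \eqref{ids},
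\begin{align}\label{Lam}
p^2\int_0^\infty\Lambda(2A/t)\,t^{p-1}dt=M_p^pA^p,\quad A>0.
\end{align}

\begin{lemma}\label{Comp}
Let $f\ge0$ be a measurable function on a probability space $(X,m)$, and let $A>0$ and $0<p<\infty$.
\begin{enumerate}[\rm(a)]
\item If $\int h(f/r)\,dm\ge\log(2A/r)$ for all $r>0$, then
\begin{align}\label{logplus}
\int\log^+(f/t)\,dm\ge\Lambda(2A/t),\quad t>0,
\end{align}
and $\|f\|_{L^p(m)}\ge M_pA$. Equality in the last bound implies $f\le2A$ a.e.
\item If $\int h(f/r)\,dm\le\log^+(2A/r)$ for all $r>0$, then $\|f\|_{L^p(m)}\le M_pA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $h\ge0$, the hypothesis holds with $\log^+$ in place of $\log$. We apply it with $r=t/|\cos\te|$ and use the first identity in \eqref{ids},
\begin{align*}
\int\log^+(f/t)\,dm=\frac1\pi\int_0^\pi\!\!\int h(f|\cos\te|/t)\,dm\,d\te\ge\Lambda(2A/t).
\end{align*}
Integration against $p^2t^{p-1}dt$ gives $\int f^pdm\ge M_p^pA^p$ by \eqref{ids} and \eqref{Lam}. If equality holds, then \eqref{logplus} is an equality for a.e.\ $t$. Its right side vanishes for $t\ge2A$, so $f\le2A$ a.e.

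(b) The same computation applies with the inequalities reversed.
\end{proof}

Replacing each zero of $P\in\cc P_n$ by the nearest point of the convex hull of $K$ does not increase $|P|$ on $K$. Hence it suffices to consider polynomials with real zeros, and by compactness the infimum defining $W_n^p(\mu_K)$ is attained by one of them. By the definition of $g_K$,
\begin{align}\label{SP}
S(|P|)=C^n\exp\Bigg[\sum_{P(z)=0}g_K(z)\Bigg],\quad P\in\cc P_n,
\end{align}
where zeros are always counted with multiplicity.

Let $P\in\cc P_n$ be real, and let $q$ be a real polynomial that is positive on $K$ and has degree less than $n$. Then $P-yq\in\cc P_n$ for every $y$. We substitute $P/q$ for $x$ in \eqref{hpot} and integrate against $\mu_K$. The integrand is bounded above, so Fubini's theorem and \eqref{SP} give our basic identity
\begin{align}\label{Key}
\int h\Big(\frac{|P|}{rq}\Big)d\mu_K=\log\frac{2C^n}{rS(q)}+\int\sum_{P(z)=yq(z)}g_K(z)\,d\mu_{[-r,r]}(y),\quad r>0.
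\end{align}

We also recall the standard facts on polynomial preimages, see \cite[Theorem~5.2.5]{Ran95} and \cite[Section~3]{AZ20b}. If $\Delta(z)=az^d+\cdots$ has degree $d\ge1$ and $L=\Delta^{-1}([-2,2])$, then $C(L)^d=1/|a|$ and
\begin{align}\label{Pull}
\int\varphi\,d\mu_L=\frac1d\int\sum_{\Delta(z)=y}\varphi(z)\,d\mu_{[-2,2]}(y)
\end{align}
for continuous $\varphi$. In particular, $\supp(\mu_L)=L$.

\begin{theorem}\label{EqThm}
Let $K\subset\bb R$ be a non-polar compact set, $0<p<\infty$, and $n\in\bb N$. Then
\begin{align*}
\big[W_n^p(\mu_K)\big]^p\ge M_p^p=\frac{2^p}{\sqrt\pi}\,\frac{\Gamma(\frac{p+1}2)}{\Gamma(\frac p2+1)}.
\end{align*}
Equality holds if and only if $\supp(\mu_K)=\Delta^{-1}([-2,2])$ for a polynomial $\Delta$ of degree $n$.
\end{theorem}
\begin{proof}
Let $P\in\cc P_n$ be a real extremal polynomial. Since $g_K\ge0$, \eqref{Key} with $q=1$ shows that Lemma~\ref{Comp}(a) applies to $f=|P|$ with $A=C^n$. This proves the inequality.

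If equality holds, the lemma gives $|P|\le2C^n$ on $\supp(\mu_K)$. So $\mu_K$ is supported in $L=\Delta^{-1}([-2,2])$, where $\Delta=P/C^n$. As $C(L)=C$, uniqueness of the equilibrium measure yields $\mu_K=\mu_L$, and hence $\supp(\mu_K)=L$.

Conversely, suppose $\supp(\mu_K)=L=\Delta^{-1}([-2,2])$ with $\deg\Delta=n$. Then $\mu_K=\mu_L$, the leading coefficient of $\Delta$ has modulus $C^{-n}$, and $\|\Delta\|_p=M_p$ by \eqref{Pull}. Thus $W_n^p(\mu_K)\le M_p$.
\end{proof}

The case $p=2$ of the equality statement was obtained for regular sets in \cite[Theorem~4.4]{AZ20b}. Letting $p\to\infty$ in Theorem~\ref{EqThm} recovers \eqref{Sch}.

\section{Asymptotic bounds for arbitrary measures}

In this section we prove \eqref{Asym}. Approximation by reciprocals of polynomials is a classical device, also used in \cite{AZ24,CSZ25}. Here the approximation only has to hold in $L^1$ for the logarithms, because \eqref{logplus} is stable under such perturbations. This is what removes all regularity assumptions.

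\begin{theorem}\label{AsThm}
Let $K\subset\bb R$ be a non-polar compact set. If $\mu$ is a finite measure with support $K$ and $S(\mu)>0$, then
\begin{align}\label{As1}
\liminf_{n\to\infty}W_n^p(\mu)\ge M_p\,S(\mu)^{1/p}E(\mu),\quad 0<p<\infty.
\end{align}
If $v$ is a bounded weight on $K$ with $S(v)>0$, then
\begin{align}\label{As2}
\liminf_{n\to\infty}W_n^\infty(K,v)\ge2S(v)\exp\Bigg[\sum_{x\in K:\,v(x)>0}g_K(x)\Bigg].
\end{align}
The sums are understood as suprema of finite sums and may be infinite.
\end{theorem}
\begin{proof}
Fix $0<p<\infty$. First, we show that
\begin{align}\label{Step1}
\liminf_{n\to\infty}W_n^p(K,v)\ge M_pS(v)\quad\text{whenever }\log v\in L^1(\mu_K).
\end{align}
Let $P_n\in\cc P_n$ be arbitrary real polynomials and $\eps>0$. Continuous functions are dense in $L^1(\mu_K)$, so by the Weierstrass theorem there is a real polynomial $q$, positive on $K$, with $\|\log v+\log q\|_1<\eps$. In particular, $1/S(q)\ge e^{-\eps}S(v)$. For $n>\deg q$, \eqref{Key} shows that Lemma~\ref{Comp}(a) applies to $f=|P_n|/(C^nq)$ with $A=e^{-\eps}S(v)$. Since $|\log^+a-\log^+b|\le|\log a-\log b|$, we obtain from \eqref{logplus} that
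\begin{align*}
\int\log^+\frac{v|P_n|}{C^nt}\,d\mu_K\ge\Lambda\big(2e^{-\eps}S(v)/t\big)-\eps,\quad t>0.
\end{align*}
As $\eps$ is arbitrary, the lower limit of the left side is at least $\Lambda(2S(v)/t)$ for each $t$. Now integrate against $p^2t^{p-1}dt$. Fatou's lemma, \eqref{ids}, and \eqref{Lam} give \eqref{Step1}.

Next, assume in addition that $v\in L^p(\mu_K)$, and let $x_1,\dots,x_m\in K$ be distinct. Suppose that along a subsequence the polynomials $P_n\in\cc P_n$ satisfy $|P_n(x_j)|\le LC^n$ for all $j$ and some constant $L$. We claim that along this subsequence
\begin{align}\label{Step2}
\liminf\ C^{-n}\|vP_n\|_p\ge M_pS(v)\exp\Bigg[\sum_{j=1}^mg_K(x_j)\Bigg].
\end{align}
Given $\eps>0$, there are polynomials $\ell_j$ with $\ell_j(x_i)=\delta_{ij}$ and $\|v\ell_j\|_p<\eps$. Indeed, multiply the $j$-th Lagrange basis polynomial by a high power of $1-(x-x_j)^2/\mathrm{diam}(K)^2$, and use dominated convergence and the fact that $\mu_K$ has no atoms. Let $\Pi(x)=\prod_j(x-x_j)$. For large $n$,
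\begin{align*}
P_n-\sum_{j=1}^mP_n(x_j)\ell_j=\Pi\,Q_n\quad\text{with }Q_n\in\cc P_{n-m}.
\end{align*}
Hence, with $s=\min\{p,1\}$,
\begin{align*}
\big[C^{-m}W_{n-m}^p(K,v|\Pi|)\big]^s\le\big[C^{-n}\|vP_n\|_p\big]^s+m(L\eps)^s.
\end{align*}
We apply \eqref{Step1} to the weight $v|\Pi|$, evaluate $S(|\Pi|)$ by \eqref{SP}, and let $\eps\to0$. This proves \eqref{Step2}.

Finally, to prove \eqref{As1} we may assume that its left side is finite. Choose a subsequence and polynomials $P_n$ such that $C^{-n}\|P_n\|_{L^p(\mu)}$ tends to this value. Then $P_n(x)=O(C^n)$ at every atom $x$ of $\mu$, and $\|P_n\|_{L^p(\mu)}\ge\|w^{1/p}P_n\|_p$. So \eqref{Step2} applies with $v=w^{1/p}$ and any finite set of atoms, which gives \eqref{As1}. Similarly, $\|vP_n\|_K=O(C^n)$ implies $P_n(x)=O(C^n)$ wherever $v(x)>0$, and $\|vP_n\|_K\ge\|vP_n\|_p$. So \eqref{Step2} gives \eqref{As2} with $M_p$ in place of $2$, and we let $p\to\infty$.
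\end{proof}

The identity \eqref{Key} also yields upper bounds with the same constant $M_p$, and these show that \eqref{As1} is optimal. Put
\begin{align*}
H(K)=\sum_G\sup_{x\in G}g_K(x),
\end{align*}
where $G$ runs over the gaps of $K$, that is, the bounded components of $\bb R\bs K$. For $p=\infty$ the counterpart of the next result is the Totik--Widom bound \cite{CSZ17,CSZ25,DZ26}, from whose proof we borrow the count of zeros in gaps. For finite $p$ it was known with $2$ in place of $M_p$, see \cite[Section~2]{AZ26}.

\begin{theorem}\label{UpThm}
Suppose $H(K)<\infty$ and $0<p<\infty$. Then $W_n^p(\mu_K)\le M_pe^{H(K)}$ for all $n\in\bb N$, and every finite measure $\mu$ with support $K$ satisfies
\begin{align*}
\limsup_{n\to\infty}W_n^p(\mu)\le M_p\,S(\mu)^{1/p}e^{H(K)}.
\end{align*}
\end{theorem}
\begin{proof}
Let $q$ be a real polynomial, positive on $K$, and let $n>\deg q$. Let $T\in\cc P_n$ minimize $\rho=\|T/q\|_K$. By the alternation theorem \cite[Theorem~2.1]{CSZ25}, $T$ is real and $T/q$ takes the values $\pm\rho$ alternately at points $\xi_0<\dots<\xi_n$ of $K$. So for $|y|<\rho$ the polynomial $T-yq$ has exactly one zero in each $(\xi_{i-1},\xi_i)$ and no other zeros. In particular, each gap contains at most one zero.

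The set $\{x\in K:g_K(x)>0\}$ is polar, so it and its image under $T/q$ are Lebesgue null. Therefore the sum in \eqref{Key} for $P=T$ is at most $H(K)$ for a.e.\ $y\in(-\rho,\rho)$. Setting $f=|T|/q$ and $A=C^ne^{H(K)}/S(q)$, we get
\begin{align*}
\int h(f/r)\,d\mu_K\le\log(2A/r),\quad 0<r\le\rho.
\end{align*}
The left side vanishes for $r\ge\rho$. Taking $r=\rho$, and then using Lemma~\ref{Comp}(b), we conclude that
\begin{align}\label{Up1}
\|f\|_K\le2A,\qquad\|f\|_p\le M_pA.
\end{align}
The choice $q=1$ gives the first assertion.

Now fix $0<\delta<1$, put $w_\delta=w+\delta$, and let $Z$ be a $\mu_K$-null Borel set that carries $\mu_s$. For $k\in\bb N$ let $\varphi_k=\log w_\delta$ off $Z$ and $\varphi_k=k$ on $Z$, so that $\varphi_k\ge\log\delta$. Approximating first by continuous functions and then by polynomials, we find real polynomials $q_k$ with $0<q_k\le\delta^{-1/p}$ on $K$ and $\|\varphi_k+p\log q_k\|_{L^1(\mu_K+\mu_s)}<1/k$. Then $S(q_k)^{-p}\to S(w_\delta)$. Moreover, $q_k^p\to1/w_\delta$ in $\mu_K$-measure and $q_k^p\to0$ in $\mu_s$-measure. By dominated convergence,
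\begin{align*}
\eps_k=\int|q_k^pw_\delta-1|\,d\mu_K+\int q_k^p\,d\mu_s\to0.
\end{align*}
For $q=q_k$ and $n>\deg q_k$, \eqref{Up1} gives
\begin{align*}
\int|T|^pd\mu\le\int f^pq_k^p\,(w_\delta\,d\mu_K+d\mu_s)\le(M_p^p+2^p\eps_k)A^p.
\end{align*}
It remains to divide by $C^{np}$ and to let $n\to\infty$, $k\to\infty$, and $\delta\to0$, in this order.
\end{proof}

\begin{corollary}\label{SzCor}
Suppose that $K=\supp(\mu)$ is the union of an interval $[\alpha,\beta]$ and a possibly empty set of isolated points of $K$. Unless both $S(\mu)=0$ and $E(\mu)=\infty$,
\begin{align*}
\lim_{n\to\infty}W_n^p(\mu)=M_p\,S(\mu)^{1/p}E(\mu),\quad 0<p<\infty.
\end{align*}
\end{corollary}
\begin{proof}
Here $g_K=g_{[\alpha,\beta]}$, which increases as we move away from $[\alpha,\beta]$ along $\bb R$. Each isolated point is an atom of $\mu$ and is the outer endpoint of exactly one gap, and every gap arises in this way. Thus $e^{H(K)}=E(\mu)$, and Theorems~\ref{AsThm} and~\ref{UpThm} apply.
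\end{proof}

For $p=2$ this is the limit of norms found by Szeg\H{o} and by Peherstorfer and Yuditskii \cite{PY01}. For $p>1$ and more restricted weights on an interval, see \cite{LS87}. In the same way, \eqref{As2} and the upper bound of \cite[Theorem~3.2]{CSZ25} show that $W_n^\infty([\alpha,\beta],v)\to2S(v)$ for every upper semicontinuous weight $v$.

\section{Lower bounds for rational weights}

In this section we prove an inequality that interpolates between \eqref{Univ} and \eqref{Main}. Let $m$ be normalized Lebesgue measure on $\partial\bb D$, and put
\begin{align*}
M_p(b)=\|1+bz\|_{L^p(m)},\quad 0\le b\le1,\ 0<p\le\infty.
\end{align*}
Then $M_p(0)=1$, $M_p(1)=M_p$, $M_2(b)^2=1+b^2$, and $M_\infty(b)=1+b$.

We start with a lemma on bounded analytic functions. For $\Theta=z^n$ it is a classical inequality for the two extreme coefficients of a polynomial. The averaging over $\alpha$ in its proof is a device that goes back to de Bruijn; see \cite{RS02} for both.

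\begin{lemma}\label{Disc}
Let $F,G\in H^\infty(\bb D)$ satisfy $G=\Theta\ol F$ a.e.\ on $\partial\bb D$, where $\Theta$ is inner and $\Theta(0)=0$. Then
\begin{align*}
\int|F|^pdm\ge\frac1{2\pi}\int_0^{2\pi}|F(0)+e^{i\alpha}G(0)|^p\,d\alpha,\quad 0<p<\infty.
\end{align*}
\end{lemma}
\begin{proof}
Let $F_\alpha=F+e^{i\alpha}G$. Since also $F=\Theta\ol G$, we have $F_\alpha=e^{i\alpha}\Theta\ol{F_\alpha}$, and so $F_\alpha^2=e^{i\alpha}\Theta|F_\alpha|^2$ a.e.\ on $\partial\bb D$. Hence for real $y$ Jensen's inequality gives
\begin{align*}
\int\log\big||F_\alpha|^2-y^2\big|\,dm=\int\log\big|F_\alpha^2-y^2e^{i\alpha}\Theta\big|\,dm\ge2\log|F_\alpha(0)|.
\end{align*}
As $\mu_{[-r,r]}$ is even, $\log|x-y|$ in \eqref{hpot} can be replaced by $\frac12\log|x^2-y^2|$. It follows that $\int h(|F_\alpha|/r)\,dm\ge\log(2|F_\alpha(0)|/r)$ for all $r>0$. By Lemma~\ref{Comp}(a),
\begin{align*}
\int|F_\alpha|^pdm\ge M_p^p\,|F_\alpha(0)|^p,
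\end{align*}
which is trivial if $F_\alpha(0)=0$. Now average over $\alpha$. Since $|F|=|G|$ a.e.\ on $\partial\bb D$, the left side becomes $M_p^p\int|F|^pdm$, and the factor $M_p^p$ cancels.
\end{proof}

As in \cite{AZ20a,AZ20b}, we lift the problem to the disc by the universal covering map $\x:\bb D\to\ol{\bb C}\bs K$ with $\x(0)=\infty$. We use the following classical facts, see \cite[Chapter~VII]{Nev70}, \cite{Pom76}, and the proof of \cite[Theorem~4.4]{AZ20b}. The map $\x$ has nontangential boundary values in $K$ a.e., and they carry $m$ to $\mu_K$. There is a Blaschke product $B$ with $|B|=\exp(-g_K\circ\x)$, and $|\x B|(0)=C$. These facts do not require $K$ to be regular, because the boundary values of $\x$ lie in a given polar set only on a null set.

Consequently, if $Y$ is a polynomial of degree $d$ with leading coefficient $c\ne0$, then $Y(\x)B^d$ belongs to $H^\infty(\bb D)$ and has modulus $|c|C^d$ at $0$. Write $Y(\x)B^d=I_YO_Y$ with $I_Y$ inner and $O_Y$ outer. Then $|O_Y(0)|=S(|Y|)$, so by \eqref{SP},
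\begin{align}\label{Inner}
|I_Y(0)|=\exp\Bigg[-\sum_{Y(z)=0}g_K(z)\Bigg].
\end{align}

\begin{theorem}\label{RatThm}
Let $K\subset\bb R$ be a non-polar compact set. Let $U\not\equiv0$ and $V$ be real polynomials such that $V\ne0$ and $U/V\ge0$ on $K$. Put $v=\sqrt{U/V}$ and $b=\exp\big[-\sum_{U(z)=0}g_K(z)\big]$. Then for every $n\in\bb N$ with $2n>\deg V-\deg U$,
\begin{align}\label{Rat}
W_n^p(K,v)\ge M_p(b)\,S(v),\quad 0<p\le\infty.
\end{align}
For each $n$, $p$, and $b\in(0,1]$ the constant $M_p(b)$ is the best possible.
\end{theorem}
\begin{proof}
It suffices to prove \eqref{Rat} for finite $p$, since $\|\cdot\|_K\ge\|\cdot\|_p$. The outer function $O_V$ is bounded away from zero, so $D=(O_U/O_V)^{1/2}$ belongs to $H^\infty(\bb D)$. It satisfies $|D|=v(\x)$ a.e.\ on $\partial\bb D$ and $|D(0)|=S(v)$. For a real $P\in\cc P_n$ set
\begin{align*}
F=P(\x)B^nD,\qquad G=I_UF,\qquad\Theta=B^{2n+\deg U-\deg V}I_V.
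\end{align*}
Then $\Theta$ is inner and $\Theta(0)=0$. Almost everywhere on $\partial\bb D$,
\begin{align*}
FG=P(\x)^2B^{2n}\,\frac{I_UO_U}{O_V}=\Theta\,P(\x)^2\,\frac{U(\x)}{V(\x)}=\Theta|F|^2,
\end{align*}
so $G=\Theta\ol F$. We have $\|F\|_{L^p(m)}=\|vP\|_p$ and $|F(0)|=C^nS(v)$, and $|G(0)|=b|F(0)|$ by \eqref{Inner}. Thus \eqref{Rat} follows from Lemma~\ref{Disc}.

To see that the constant is optimal, take $K=[-2,2]$, $U=1+b^2-bx$, and $V=(x^2+\eps^2)^n$. The zero $b+1/b$ of $U$ has $g_K(b+1/b)=-\log b$. Since $U(2\cos\te)=|1-be^{i\te}|^2$, we have $S(v)=\exp[-ng_K(i\eps)]\to1$ as $\eps\to0$. On the other hand, $|x^n|v\le\sqrt U$ on $K$, and so $W_n^p(K,v)\le M_p(b)$.
\end{proof}

For $p=\infty$, \eqref{Rat} improves the constant $2\sqrt b$ of \cite[Theorem~2.3]{AZ24} to $1+b$. If $g_K$ vanishes at the zeros of $U$, then $b=1$ and the constant is $M_p$. In that case the values $p=2$ and $p=\infty$ were treated in \cite{Alp22,AZ24}.

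\section{Lower bounds for generalized Jacobi weights}

We now allow zeros of arbitrary real order. On $K=[-1,1]$ with zeros at $\pm1$, the bound below is known for $p=2$ \cite[Theorem~4.1]{AZ20a} and for $p=\infty$ \cite{BR23,CR24}. On general sets, the fixed-degree results of \cite{Alp22,AZ24} concern $p\in\{2,\infty\}$ and exponents in $\frac12\bb N$.

\begin{theorem}\label{JacThm}
Let $K\subset\bb R$ be a non-polar compact set and $v(x)=\prod_{j=1}^k|x-x_j|^{s_j}$, where the $x_j\in K$ are distinct, $g_K(x_j)=0$, and $s_j\ge\frac12$. Assume that for any points $\xi<\xi'$ of $K\bs\{x_1,\dots,x_k\}$ the sum $\sum_{\xi<x_j<\xi'}s_j$ is either $0$ or at least $1$. Then
\begin{align}\label{Jac}
W_n^p(K,v)\ge M_p\,S(v),\quad n\in\bb N,\ 0<p\le\infty,
\end{align}
where $M_\infty=2$. In particular, this holds if $s_j\ge\frac12$ at the points $\min K$, $\max K$ and $s_j\ge1$ at all other points.
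\end{theorem}
\begin{proof}
Again we may assume $p<\infty$. Let $P\in\cc P_n$ have real zeros, and write
\begin{align*}
f(z)=v(z)|P(z)|=\prod_{y\in Y}|z-y|^{\sigma_y},\quad z\in\bb C,
\end{align*}
where $Y\subset\bb R$ is finite and $\sigma_y\ge\frac12$. With $\sigma=\sum\sigma_y$ we have $C^nS(v)=C^\sigma$. By Lemma~\ref{Comp}(a) it suffices to prove
\begin{align}\label{Jac1}
\int h(f/r)\,d\mu_K\ge\log(2C^\sigma/r),\quad r>0.
\end{align}
We do this by extending $h(f/r)$ from $K$ to a subharmonic function on $\bb C$.

For $\Im\,z\ge0$, $z\notin Y$, let $\eta(z)=\sum_y\sigma_y\arg(z-y)$ with $\arg\in[0,\pi]$. On $\bb R\bs Y$ we have $\eta(x)=\pi\sum_{y>x}\sigma_y$, so distinct values of $\eta$ on $\bb R\bs Y$ differ by at least $\pi/2$. Distinct elements of the finite set $\cc A=\eta(K\bs Y)$ differ by at least $\pi$, by the hypothesis and because each zero of $P$ contributes at least $1$ to an exponent. Define
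\begin{align*}
\psi(z)=\psi(\bar z)=\min\{\dist(\eta(z),\cc A),\,\pi/2\},\quad\Im\,z\ge0,\ z\notin Y.
\end{align*}
Then $\psi$ is continuous on $\bb C\bs Y$, equals $0$ or $\pi/2$ on $\bb R\bs Y$, and vanishes on $K\bs Y$.

Let $g=g_{[-1,1]}$. The formula $\cosh2g(\zeta)=|\zeta|^2+|\zeta^2-1|$ shows that $g(\rho e^{i\te})$ is even and $\pi$-periodic in $\te$, and nondecreasing on $[0,\pi/2]$. Put $u=g(fe^{i\psi}/r)$ off $Y$ and $u=0$ on $Y$. Then $u$ is continuous and nonnegative on $\bb C$, and $u=h(f/r)$ on $K$.

We claim that $u$ satisfies the local submean inequality at every point $z_0$. This is clear for $z_0\in Y$, and by symmetry we may assume $\Im\,z_0\ge0$, $z_0\notin Y$. On a small disc about $z_0$, let $\tilde\eta$ be the harmonic conjugate of $\log f$ that agrees with $\eta$ in the closed upper half-plane, and put $\delta=\tilde\eta-\eta(z_0)$. If $z_0$ is real, then $\delta(\bar z)=-\delta(z)$. There are two cases.

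If $\psi(z_0)<\pi/2$, there is a unique $a\in\cc A$ with $|\eta(z_0)-a|<\pi/2$, and $a=\eta(z_0)$ when $z_0$ is real. So $\psi=|\tilde\eta-a|$ in a full neighborhood of $z_0$. There $u=g(fe^{i(\tilde\eta-a)}/r)$ is the composition of $g$ with an analytic function, hence subharmonic.

If $\psi(z_0)=\pi/2$, then $\pi/2\ge\psi\ge\pi/2-|\delta|$ in a full neighborhood of $z_0$. By the symmetry and monotonicity of $g$, we have $u\ge g(ife^{i\delta}/r)$ there, with equality at $z_0$. This minorant is subharmonic, so the submean inequality holds for $u$ at $z_0$.

Thus $u$ is subharmonic on $\bb C$. Since $g(\zeta)=\log|2\zeta|+o(1)$ at infinity, $u-\sigma g_K$ extends to a subharmonic function on $\ol{\bb C}\bs K$ with value $\log(2C^\sigma/r)$ at $\infty$. Its upper limit at each $x\in K$ is at most $h(f(x)/r)$. It is therefore majorized by the Perron solution with these boundary data, whose value at $\infty$ is $\int h(f/r)\,d\mu_K$ \cite[Theorems~4.3.3 and~4.3.14]{Ran95}. This proves \eqref{Jac1}.
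\end{proof}

Neither of the thresholds $\frac12$ and $1$ can be lowered. Indeed, let $K=[-1,1]$ and $p=2$. The weight $v=(1-x)^s$ corresponds to the Jacobi parameters $(2s-\frac12,-\frac12)$, so by \cite[Theorem~4.1]{AZ20a} the bound \eqref{Jac} fails for some $n$ if $0<s<\frac12$. The substitution $x\mapsto1-2x^2$, which preserves $\mu_K$, then shows that it fails for $v=|x|^s$ if $0<s<1$.

\section{Reflectionless measures}

Let $K$ be a union of $\ell+1$ disjoint nondegenerate intervals, and let $c_1,\dots,c_\ell$ be the critical points of $g_K$, one in each gap. The reflectionless measures on $K$ are the probability measures
\begin{align}\label{Refl}
d\mu(x)=\prod_{j=1}^\ell\frac{x-\gamma_j}{x-c_j}\,d\mu_K(x),
\end{align}
where $\gamma_j$ is any point in the closure of the $j$-th gap, see \cite[Sections~5 and~6]{AZ20a}. Theorem~\ref{RatThm} gives
\begin{align}\label{ReflLB}
\big[W_n^2(\mu)\big]^2\ge\Bigg(1+\exp\Bigg[-2\sum_{j=1}^\ell g_K(\gamma_j)\Bigg]\Bigg)S(\mu),\quad n\in\bb N.
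\end{align}
The conjecture in \cite[Problem~2]{AZ20a} is that the factor in parentheses can always be replaced by $2$. We show that no constant larger than $1$ will do, for any $n$ and $p$.

\begin{theorem}\label{ReflThm}
For all $n\in\bb N$ and $0<p<\infty$,
\begin{align*}
\inf_\mu\ \big[W_n^p(\mu)\big]^p/S(\mu)=1,
\end{align*}
where $\mu$ runs over the reflectionless measures on all finite gap sets.
\end{theorem}
\begin{proof}
By \eqref{Univ} the infimum is at least $1$. For the converse we construct sets with a few bands near the origin and many short bands far away, and we arrange that $|x|^{np}\,d\mu/d\mu_K$ is almost constant on the far bands.

Fix an integer $k>\max\{np,1\}$ and let $\Delta_0(x)=3\cos(k\arccos x)=ax^k+\cdots$, where $a=3\cdot2^{k-1}$. The set $K_0=\Delta_0^{-1}([-2,2])$ consists of $k$ disjoint intervals in $(-1,1)$, and $\Delta_0'$ has one zero in each of its gaps. For $J\in\bb N$ and large $\tau$ put $d=k+J$, $t_j=j\tau$, and
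\begin{align*}
\Delta(x)=\Delta_0(x)\prod_{j=1}^J\Big(1-\frac x{t_j}\Big),\qquad K=\Delta^{-1}([-2,2]).
\end{align*}
Until the last step, $J$ is fixed and all limits refer to $\tau\to\infty$. Locally uniformly in $x,u\in\bb C$,
\begin{align}\label{Lim}
\Delta(x)\to\Delta_0(x),\qquad\Delta(t_j+u\tau^{1-k})\to\kappa_ju,
\end{align}
where $\kappa_j=-aj^{k-1}\prod_{i\ne j}(1-j/i)\ne0$. By Rouch\'e's theorem, for large $\tau$ and all $y\in[-2,2]$ the equation $\Delta=y$ has $d$ simple roots. Of these, $k$ are close to the roots of $\Delta_0=y$, and one lies within $O(\tau^{1-k})$ of each $t_j$. Each root is the only one in a small disc with real center, so it is real. Hence $K$ is a union of $d$ disjoint intervals: $k$ inner bands converging to those of $K_0$, and outer bands $I_j\ni t_j$ of length $O(\tau^{1-k})$. By \eqref{Pull} each band has equilibrium measure $1/d$. Since $g_K=\frac1d\,g_{[-2,2]}\circ\Delta$, the critical points of $g_K$ are the zeros of $\Delta'$.

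Let $\gamma_j=t_j-t_j^{1-np}$ for $j=1,\dots,J$. Since $0<np<k$, the point $\gamma_j$ lies in the gap immediately to the left of $I_j$ when $\tau$ is large. So the polynomial
\begin{align*}
R(x)=\frac{\Delta_0'(x)}k\prod_{j=1}^J\frac{\gamma_j-x}{t_j}
\end{align*}
has degree $d-1$, one zero in each gap of $K$, and the same leading coefficient as $\Delta'/d$. Thus $d\mu=w\,d\mu_K$ with $w=d\cdot R/\Delta'$ is of the form \eqref{Refl}.

On the inner bands $R\to\Delta_0'/k$ and $\Delta'\to\Delta_0'$, so $w\to d/k$ uniformly. On $I_j$ we have $\Delta'\sim\kappa_j\tau^{k-1}$, by differentiating \eqref{Lim} in $u$. There we also have $\gamma_j-x\sim-t_j^{1-np}$, so $R\sim\kappa_j\tau^{k-1}t_j^{-np}$. Hence $w\sim d\cdot t_j^{-np}$ uniformly on $I_j$. Since $|x|\le1$ on the inner bands, it follows that
\begin{align*}
\int|x|^{np}d\mu\le J+1+o(1),\qquad S(\mu)^d\sim\frac{d^{\,d}}{k^k}\prod_{j=1}^Jt_j^{-np}.
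\end{align*}
Moreover, $C^d=a^{-1}\prod_jt_j$, so $C^{np}S(\mu)\to d\,(k^ka^{np})^{-1/d}$. Using $x^n$ as a competitor, we obtain
\begin{align*}
\limsup_{\tau\to\infty}\frac{[W_n^p(\mu)]^p}{S(\mu)}\le\frac{J+1}{J+k}\,\big(k^ka^{np}\big)^{1/(J+k)}.
\end{align*}
The right side tends to $1$ as $J\to\infty$.
\end{proof}

\section{Open problems}

\textit{Problem 1.} The number of gaps tends to infinity in the proof of Theorem~\ref{ReflThm}. What is the infimum of $[W_n^2(\mu)]^2/S(\mu)$ over reflectionless measures on sets with at most $\ell$ gaps? We only have the lower bound \eqref{ReflLB}.

\textit{Problem 2.} Theorems~\ref{RatThm} and~\ref{JacThm} give two families of weights for which $W_n^p(K,v)\ge M_pS(v)$. They do not characterize such weights, so \cite[Problem~3]{AZ20a} remains open. Is there a natural condition on $v$ that covers both families?

\end{document}
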